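# The fractal Weyl law for open quantum baker maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fractal Weyl law predicts that an open chaotic quantum map of dimension $N$ has of the order of $N^\delta$ long-lived resonances, where $2\delta$ is the dimension of the classical saddle. For baker maps, the lower bound was known only in the exactly solvable Walsh model. We prove it for the Fourier quantization in three settings. For thin saddles we obtain matching upper and lower bounds for every large $N$. For evenly spaced strips and a large enough hole we find an internal gap, count the resonances outside it exactly, and deduce that the prefactor in the law has no limit. For a family with $\delta$ dense in $(0,1)$, we show that the outer resonances form an isolated band converging to the classical decay rate. This proves a conjecture of Dyatlov and Jin under a size condition on the alphabet. The last two results also hold for the Balazs–Voros quantization with a sharp hole.

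## 1. Introduction

A leaking quantum system has states that keep their shape while they decay. For an open quantum map they correspond to the eigenvalues $z$ of a subunitary $N\times N$ matrix, called resonances, with decay rates $\Gamma$ given by $|z|^2=e^{-\Gamma}$. In the semiclassical limit $N\to\infty$, most resonances of a chaotic map approach the origin. The fractal Weyl law (FWL) [2, 3] asserts that the number which do not is of order $N^\delta$, where $\delta$ is the partial dimension of the chaotic saddle.

The review by Novaes [1] ends with a list of open problems, and we are concerned with the first three. Can the exponent $\delta$ be proved? What is the prefactor? Where does the spectrum have gaps?

Progress on the exponent has come through upper bounds. A general one is due to Nonnenmacher, Sjöstrand and Zworski [5]. For baker maps, Dyatlov and Jin [6] obtained $O(N^{\delta+\varepsilon})$, with smaller exponents near the edge of the spectrum. Li [7] removed the $\varepsilon$, and Cunningham [8] improved the exponents near the edge.

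A lower bound requires showing that a very non-normal matrix has many eigenvalues away from zero. Nonnenmacher and Zworski [4] did this for the Walsh model, in which the Fourier transform is replaced by a tensor product and the spectrum is explicit. For the Fourier quantization the evidence has been, to our knowledge, only numerical [4, 6, 9]. For related random transfer operators, Naud [10] recently proved a two-sided Weyl law for singular values and left the distribution of eigenvalues as a conjecture.

We consider baker maps with $M$ strips, of which $L$ are kept, and prove three results.

- **Exponent (Theorem 1).** If the kept strips are not clustered and $M$ is large, the number of long-lived resonances lies between $cN^\delta$ and $CN^\delta$ for all large $N$.
- **Prefactor (Theorem 2).** If the kept strips are evenly spaced and $M/L$ exceeds an absolute constant, there is an internal gap and an exact count for a positive proportion of all $N$. The asymptotic form $C(r)N^\delta$ stated in [1] fails for these maps.
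- **Gap (Theorem 3).** For a family with $\delta$ dense in $(0,1)$ and $N=M^k$, exactly $N^\delta$ resonances converge to the classical decay rate. A gap separates them from all the others.

Section 2 describes the classical maps. Section 3 quantizes them and reduces the counting problem to a transfer operator. Section 4 proves the first two theorems and Section 5 the third. Section 6 lists what remains open. We do not treat saddles that touch the discontinuity of the map, so the triadic map with its middle strip removed is not covered.

## 2. Classical maps

Fix $M\ge4$ and an alphabet $\mathcal A\subset\{1,\dots,M-2\}$ with $L\ge2$ letters. The open baker map acts on the torus by

$$(x,\xi)\mapsto\Big(Mx-a,\ \frac{\xi+a}{M}\Big),\qquad \frac aM\le x<\frac{a+1}M,\quad a\in\mathcal A .$$

The remaining strips form the hole. Write $g_a(x)=(x+a)/M$, and $g_w=g_{w_1}\circ\dots\circ g_{w_k}$ for a word $w\in\mathcal A^k$. The saddle is $\mathcal C\times\mathcal C$, where $\mathcal C=\bigcup_a g_a(\mathcal C)\subset(0,1)$ is a Cantor set. The dimension of $\mathcal C$ and the classical decay rate are

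$$\delta=\frac{\ln L}{\ln M},\qquad \gamma=\ln\frac ML .$$

We shall need a coordinate adapted to $\mathcal C$. Let $D$ be the diameter of $\mathcal A$ and $\bar a$ the midpoint of its extreme letters, and set

$$\alpha_a=\frac{2(a-\bar a)}{D}\in[-1,1],\qquad x(y)=x_0+\frac{Dy}{2M},\qquad x_0=\frac{\bar a}{M-1}.$$

Then $g_a(x(y))=x(G_ay)$ with $G_ay=\alpha_a+y/M$. Each $G_a$ maps the interval $[-\ell,\ell]$ into itself, where $\ell=M/(M-1)\le4/3$. In the coordinate $y$, this interval contains $\mathcal C$. We write $\alpha$ for the diagonal matrix with entries $\alpha_a$.

## 3. Quantum maps

Let $N=KM$ with $K$ an integer, and let $(F_N)_{jl}=N^{-1/2}e^{-2\pi ijl/N}$. Given $\chi:[0,1]\to[0,1]$, let $\chi_K$ be the diagonal matrix with entries $\chi(l/K)$, $0\le l<K$. The open propagator is

$$B=F_N^*\bigoplus_{a=0}^{M-1}\mathbf 1_{a\in\mathcal A}\;\chi_KF_K\chi_K,\qquad \|B\|\le1 .$$

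We consider two kinds of cutoff. A *smooth* cutoff is any $\chi\in C_c^\infty((0,1))$ equal to 1 near $\mathcal C$; this is the quantization of [6, 7, 8]. The *sharp* cutoff is $\chi\equiv1$. It gives the Balazs–Voros propagator [11] times a projector, as in [1]. We write $\mathcal N(N,r)$ for the number of eigenvalues of $B$ with $|z|>r$, counted with algebraic multiplicity.

Throughout, $N=\nu M^k$, where $k\to\infty$ and $\nu$ stays in a compact subset of $(0,\infty)$. In this section constants may depend on that subset and on $M,\mathcal A,\chi$.

### 3.1. The transfer operator

Near the saddle, $B$ acts on wavefunctions like

$$\mathcal Lf(x)=M^{-1/2}\sum_{a\in\mathcal A}e^{2\pi iKax}f(g_ax).$$

Operators of this type were studied in [13]. Following an idea of Guillopé, Lin and Zworski [12], we restrict holomorphic functions to discs of size $1/N$ covering $\mathcal C$.

Let $\mathcal X$ be the space of power series $f(y)=\sum_jf_{[j]}y^j$ with $f_{[j]}\in\ell^2(\mathcal A^k)$, normed by $\|f\|=\sum_j2^j\|f_{[j]}\|$. Its components are written $f_w(y)$. Define

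$$(\mathrm{Res}\,f)_w(y)=e^{-i\omega y}f(g_wx(y)),\qquad \omega=\frac{\pi\nu D\bar a}{M(M-1)},\qquad \theta=\frac{\pi\nu D^2}{2M}.$$

For a letter $b$ and a word $v$ of length $k-1$,

$$2\pi Kb\,g_v(x(y))=2\pi Kb\,g_v(x_0)+\big((M-1)\omega+\theta\alpha_b\big)y .$$

It follows that $\mathrm{Res}\,\mathcal L=T\,\mathrm{Res}$, where

$$(Tf)_{va}(y)=M^{-1/2}e^{iM\omega\alpha_a}\sum_{b\in\mathcal A}e^{2\pi iKb\,g_v(x_0)}\,e^{i\theta\alpha_bG_ay}\,f_{bv}(G_ay).\tag{1}$$

Thus $T$ removes the first letter of a word and appends a new one, as in the models of [4, 14]. The variable $y$ records the finer scales that those models discard. Since $G_a$ maps $|y|\le3$ into $|y|<2$, the operator $T$ is compact on $\mathcal X$ and bounded uniformly in $k$.

There is also a map in the opposite direction. Fix $p$ so large that $g_{w'}$ sends $|x|<2$ into $x(\{|y|\le2\})$ for every word $w'$ of length $p$, and put $n=k+p$. The formula for $\mathcal L^nf(x)$ involves only the values $f(g_wg_{w'}x)$ with $w\in\mathcal A^k$. Reading each such value from the component $w$ defines, for $f\in\mathcal X$, a function on $|x|<2$:

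$$\mathrm{Ext}f(x)=M^{-n/2}\sum_{b\in\mathcal A^n}e^{2\pi iN\xi_bx}h_b(x),\qquad \sum_b|h_b(x)|^2\le C\|f\|^2 .\tag{2}$$

Here $\xi_b=g_{b_n}\circ\dots\circ g_{b_1}(0)$. For $b=ww'$, the amplitude $h_b(x)$ is a constant phase times $e^{i\omega y}f_w(y)$, evaluated where $x(y)=g_{w'}x$. We have

$$\mathrm{Ext}\,\mathrm{Res}=\mathcal L^n,\qquad \mathrm{Res}\,\mathrm{Ext}=T^n,\qquad \mathrm{Ext}\,T=\mathcal L\,\mathrm{Ext},\tag{3}$$

because in each identity both sides are the same sum over words.

### 3.2. Smooth cutoffs

A small perturbation can move the eigenvalues of a non-normal operator very far. We therefore compare $B$ with $T$ only across a circle on which the resolvent is controlled.

**Proposition 1.** *Let $\chi$ be smooth and let $r=r(N)\in[r_0,1]$, with $r_0>0$ fixed. Suppose that $\Theta=\sup_{|z|=r}\|(z-T)^{-1}\|$ is bounded by a fixed power of $N$. Then for large $N$,*

$$\sup_{|z|=r}\|(z-B)^{-1}\|\le Ck\,r^{-k}(1+\Theta),\tag{4}$$

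*and $\mathcal N(N,r)$ equals the number of eigenvalues of $T$ in $|z|>r$.*

*Proof.* Let $\mathcal C_\varepsilon$ be the closed $\varepsilon$-neighbourhood of $\mathcal C$, with $\varepsilon$ so small that $\chi=1$ on $\mathcal C_{2\varepsilon}\subset(0,1)$. Increase $p$ so that $M^{-p}<\varepsilon/2$, and put

$$\Omega=\{x:\ \mathrm{Re}\,x\in\mathcal C_\varepsilon,\ |\mathrm{Im}\,x|\le2M^{-k}\}.$$

Each $g_a$ maps $\Omega$ into itself, and for large $k$ the set $\Omega$ contains the discs $g_wx(\{|y|\le3\})$. We call an error negligible if it is $O(N^{-s})$ for every $s$. The sign $\approx$ means equality up to such an error, uniformly on $\Omega$ in the case of functions.

*Step 1: localization.* Define sampling and interpolation by

$$(Sf)(j)=f(j/N),\qquad Eu(x)=N^{-1/2}\sum_{m=0}^{N-1}(F_Nu)(m)\,e^{2\pi imx}.$$

Then $SE=1$, and

$$EBu(x)=M^{-1/2}\sum_{a\in\mathcal A}e^{2\pi iKax}\sum_{l=0}^{K-1}\kappa\Big(x-\frac lK\Big)\chi\Big(\frac lK\Big)u(l+aK),\tag{5}$$

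where $\kappa(t)=K^{-1}\sum_{m=0}^{K-1}\chi(m/K)e^{2\pi imt}$. For $|\mathrm{Im}\,t|\le2M^{-k}$, Poisson summation gives

$$|\kappa(t)|\le C_s\big(1+K\,\mathrm{dist}(\mathrm{Re}\,t,\mathbb Z)\big)^{-s}.\tag{6}$$

In particular, $EB$ is uniformly bounded from $\ell^\infty$ to $L^\infty(\Omega)$.

Let $P$ project on the positions $j/N\in\mathcal C_\varepsilon$, and let $Q=F_N^*PF_N$. The following propagation estimates are of the kind used in [6]:

$$EB(1-P)\approx0,\qquad B^p(1-P)\approx0,\qquad(1-Q)B^p\approx0.\tag{7}$$

For the first, $g_a(l/K)\notin\mathcal C_\varepsilon$ forces $\mathrm{dist}(l/K,\mathcal C)>M\varepsilon$, and (6) applies. For the second, $B_{jl}$ is negligible unless $|l/N-g_a(j/N)|\le N^{-1/2}$ for some $a\in\mathcal A$. Hence column $l$ of $B^p$ is negligible unless $\mathrm{dist}(l/N,\mathcal C)\le M^{-p}+2N^{-1/2}$. The third follows from the second because $F_NBF_N^*=B^{\mathsf T}$.

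*Step 2: waves.* Call $f(x)=e^{2\pi iN\xi x}h(x)$ a wave if $\xi\in\mathcal C_\varepsilon$ and $h$ is holomorphic and bounded by 1 on $|x|<2$. We claim that, uniformly over waves,

$$EB^jSf\approx\mathcal L^jf,\qquad 1\le j\le C\ln N.\tag{8}$$

Take $j=1$ first. Write $\chi(t)f(g_at)=e^{2\pi iK\xi t}A(t)$. The function $A$ is compactly supported in $(0,1)$ and has uniformly bounded derivatives, so $\hat A$ decays rapidly. Insert the Fourier series of $e^{2\pi iK\xi t}A(t)$ in (5). Since $\chi(m/K)=1$ for $|m-K\xi|\le\varepsilon K$, the sum over $l$ equals

$$e^{2\pi iK\xi x}\sum_{|m-K\xi|\le\varepsilon K}\hat A(m-K\xi)\,e^{2\pi i(m-K\xi)x}$$

up to a negligible error.

The last sum has uniformly bounded derivatives of each order on $\Omega$. On $\mathcal C_\varepsilon$ it agrees with the holomorphic function $e^{2\pi iK\xi a}h(g_ax)$, together with all derivatives, up to negligible errors. Taylor expansion in $\mathrm{Im}\,x=O(1/N)$ extends the agreement to $\Omega$. This proves (8) for $j=1$.

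The operator $\mathcal L$ sends a wave to a combination of $L$ waves. By the case $j=1$, the first estimate in (7) and the $\ell^\infty$ bound on $EB$, the error $e_j$ in (8) satisfies $e_{j+1}\le Ce_j+C^jC_sN^{-s}$. This proves the claim.

*Step 3: intertwining.* Put $R=\mathrm{Res}\,EB^p$, $J=B^pS\,\mathrm{Ext}$ and $q=n+2p$. By (7), $EB^pu$ is a combination of waves up to a negligible error. By (2), $\mathrm{Ext}f$ is exactly such a combination. In both cases the number and size of the coefficients are polynomially bounded. So (8) gives

$$EB^{p+j}\approx\mathcal L^jEB^p,\qquad EB^jS\,\mathrm{Ext}\approx\mathcal L^j\,\mathrm{Ext}.$$

Combining these with (3) and $B^p\approx B^pP$, we obtain

$$RB\approx TR,\qquad BJ\approx JT,\qquad JR\approx B^q,\qquad RJ\approx T^q.\tag{9}$$

Moreover, $R$ and $J$ are uniformly bounded. By orthogonality, the matrix $(e^{2\pi ijl/d})_{0\le j<N,\,0\le l<d}$ has squared norm at most $N+d$. The points $g_w(0)$ are distinct multiples of $M^{-k}$. Taking $d=M^k$ therefore gives

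$$\sum_w|Eu(g_wx(y))|^2\le C\|u\|^2\qquad(|y|\le3),$$

and Cauchy's estimate bounds $R$. The $\xi_b$ are distinct multiples of $M^{-n}$. Taking $d=M^n$ and expanding the $h_b$ of (2) in powers of $x$ bounds $J$.

*Step 4: counting.* For $|z|=r$, (9) gives

$$(z-B)\Big[\sum_{j<q}z^{-j-1}B^j+z^{-q}J(z-T)^{-1}R\Big]\approx1 .$$

This proves (4) and shows that the bracket differs negligibly from $(z-B)^{-1}$. The spectral projector of $B$ on $|z|>r$ is therefore

$$\Pi_B\approx-J\Big[\frac1{2\pi i}\oint_{|z|=r}z^{-q}(z-T)^{-1}dz\Big]R .$$

The integral vanishes on the spectral subspace of $T$ for $|z|<r$, as one sees by sending the contour to infinity. Its rank is thus at most that of $\Pi_T$, the projector of $T$ on $|z|>r$.

An operator at distance less than 1 from a projector is injective on the range of that projector. Hence $\operatorname{rank}\Pi_B\le\operatorname{rank}\Pi_T$. Exchanging $(B,J)$ with $(T,R)$ and using (4) gives the reverse inequality. ∎

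### 3.3. The sharp cutoff

A sharp cutoff produces diffraction, which is not negligible. It is nevertheless too weak to close a gap lying outside $|z|=M^{-1/2}$.

**Proposition 2.** *Suppose that $M^{-1/2+3\eta}\le r\le1$ and $\Theta\le N^{\eta}$ for a fixed $\eta>0$. Then for large $N$ the sharp propagator has no eigenvalue on $|z|=r$, and it has as many eigenvalues in $|z|>r$ as $T$.*

*Proof.* Let $I=[1/M,1-1/M]$, and let $P_I,Q_I$ project on position and momentum in $I$. Choose smooth cutoffs $\psi,\chi$ with $\psi=1$ near $I$ and $\chi=1$ near $\operatorname{supp}\psi$. We also write $\psi$ for multiplication by $\psi(j/N)$, and $\psi^F=F_N^*\psi F_N$.

Let $B$ be the propagator with cutoff $\chi$, and $B+\Delta$ the sharp one. By (4), $\mathcal G=(z-B)^{-1}$ has norm at most $N^{1/2-\eta}$ on the circle.

We first show that

$$\|\psi\Delta\psi^F\|\le CN^{-1/2}.\tag{10}$$

Let $u(l)=e^{2\pi i\xi l}$, with $\xi$ and $x=j/N$ in $\operatorname{supp}\psi$. By (5), $(\Delta u)(j)$ is a bounded multiple of

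$$\frac1K\sum_{m,l=0}^{K-1}\Big[\big(1-\chi(\tfrac mK)\big)+\chi(\tfrac mK)\big(1-\chi(\tfrac lK)\big)\Big]e^{2\pi i(mx-ml/K+\xi l)} .$$

The second part is negligible by (6). In the first part the sum over $l$ is geometric, and leaves

$$\frac{1-e^{2\pi iK\xi}}K\sum_m\frac{1-\chi(m/K)}{1-e^{2\pi i(\xi-m/K)}}\,e^{2\pi imx}.$$

The coefficients are uniformly bounded and of uniformly bounded variation in $m$, and $x$ stays away from the integers. Summation by parts gives $O(1/N)$. The entries of $\psi\Delta\psi^F$ between normalized position and momentum states are therefore $O(N^{-3/2})$, and the Hilbert–Schmidt norm gives (10).

Next, $B=Q_IBP_I$ and $\Delta=Q_I\Delta P_I$, so $B\mathcal G=\psi^FB\mathcal G\psi$. Smoothness of $\psi$ gives $(1-\psi^F)\psi Q_I\approx0$, and hence $P_I\psi^F\psi Q_I\approx P_IQ_I$. Since $\mathcal G=z^{-1}(1+B\mathcal G)$, it follows that $\Delta\mathcal G\Delta\approx\Delta\psi^F\mathcal G\psi\Delta$. For fixed $s$, then,

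$$(\Delta\mathcal G)^{s+1}\approx\Delta\psi^F(\mathcal G\psi\Delta\psi^F)^{s-1}\mathcal G\psi\Delta\mathcal G=O\big(N^{1-\eta(s-1)}\big).$$

Taking $s$ large shows that $\Delta\mathcal G$ has spectral radius less than 1. No eigenvalue of $B+t\Delta$ meets the circle for $0\le t\le1$, and Proposition 1 completes the proof. ∎

## 4. Fractal Weyl law

For smooth cutoffs, Li [7, Theorem 1] proved that $\mathcal N(N,r)=O(N^\delta)$ for each fixed $r>0$, as $N\to\infty$ through multiples of $M$. Our first result is the matching lower bound.

**Theorem 1.** *For every $L\ge2$ and $\beta>0$ there is $M_0$ with the following property. Let $M\ge M_0$, let $\mathcal A$ have $L$ letters at mutual distances at least $\beta D$, and let $\chi$ be smooth. Then there are $r_0,c>0$ such that, for each $0<r\le r_0$ and all large multiples $N$ of $M$,*

$$cN^\delta\le\mathcal N(N,r)\le C_rN^\delta .$$

For $L=2$ the spacing condition holds with $\beta=1$. The theorem then covers every two-letter alphabet in $\{1,\dots,M-2\}$ once $M$ exceeds an absolute constant.

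In [1] the law is stated in the stronger form $\mathcal N(N,r)\sim C(r)N^\delta$, and an unexplained gap is noted inside the spectrum of the triadic map. For the following maps an internal gap can be proved, and it rules out the stronger form.

**Theorem 2.** *There is an absolute constant $C_0$ with the following property. Let $\mathcal A$ be an arithmetic progression with $M\ge C_0L$, and let the cutoff be smooth or sharp. There is a nonempty open interval $\mathcal V\subset(0,\infty)$ such that, for large $k$ and every multiple $N$ of $M$ with $N/M^k\in\mathcal V$, the annulus*

$$0.75\,e^{-\gamma/2}\le|z|\le0.8\,e^{-\gamma/2}$$

*contains no resonance, and exactly $L^k$ resonances lie outside it.*

For radii $r$ in this annulus, $\mathcal N(N,r)/N^\delta=(N/M^k)^{-\delta}$. This ratio has a whole interval of limit points, so $C(r)$ does not exist. A prefactor can be expected only along geometric sequences of $N$, such as those used in [4].

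### 4.1. A criterion for an internal gap

The idea is that $T$ strongly contracts high powers of $y$, while on low powers it is governed by one matrix whose size does not depend on $k$. Separating bands by Taylor degree is an idea of Faure and Tsujii [15], who used it for prequantum Anosov maps.

Let $H=(e^{i\theta\alpha_a\alpha_b})_{a,b\in\mathcal A}$, and define $L\times L$ matrices $W_{sj}$ by

$$\sum_{s\ge0}W_{sj}t^s=(\alpha+t)^jHe^{i\theta t\alpha}.$$

In terms of Taylor coefficients, (1) reads

$$(Tf)_{[s]}=M^{-1/2-s}\sum_j\Phi'\,(W_{sj}\otimes1)\,\Phi\, f_{[j]} .\tag{11}$$

Here $\Phi$ and $\Phi'$ are unitary on $\ell^2(\mathcal A^k)$ and independent of $s$ and $j$. They contain the constant phases and the shift.

Put $\theta_*=\max(1,\theta)$ and $\tau=\theta_*/M$. Cauchy's estimate on $|t|=1/\theta_*$ gives

$$\|W_{sj}\|\le e\,\|H\|\,2^j\theta_*^s .\tag{12}$$

Let $\sigma_m$ be the smallest singular value of the $mL\times mL$ matrix $\mathsf W_m=(\theta_*^{-s}W_{sj})_{0\le s,j<m}$.

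**Lemma 1.** *Given $m\ge1$ and $c_0>0$, there is $C_1\ge1$, depending on nothing else, with the following property. If $\sigma_m\ge c_0\|H\|$, $\tau\le1/4$ and*

$$C_1\|H\|\tau^m\le\sqrt M\,r\le0.9\,\sigma_m\tau^{m-1},\tag{13}$$

*then $\|(z-T)^{-1}\|\le C_1/r$ on $|z|=r$, and $T$ has exactly $mL^k$ eigenvalues in $|z|>r$.*

*Proof.* Let $\Pi$ keep the powers of $y$ below $m$, and let $T_0$ be $\Pi T\Pi$ acting on the range of $\Pi$. This range has dimension $mL^k$. On it, the norm of $\mathcal X$ and the Hilbert norm of the coefficients are equivalent, with constants depending only on $m$.

By (11), the singular values of $T_0$ are at least $M^{-1/2}\sigma_m\tau^{m-1}\ge r/0.9$. All its eigenvalues therefore lie in $|z|>r$, and its resolvent on the circle has Hilbert norm at most $9/r$.

The operator $\Lambda=T_0^{-1}\Pi T$ is a projector onto the range of $\Pi$. The row factors $M^{-1/2}\tau^s$ cancel in this product, so (12) gives $\|\Lambda\|\le C(m)/c_0$. Since $\Pi T=T_0\Lambda$,

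$$(z-\Pi T)^{-1}=(z-T_0)^{-1}\Lambda+z^{-1}(1-\Lambda).$$

On the circle this has norm at most $C_2/r$, with $C_2=C_2(m,c_0)\ge1$. On the other hand, (12) gives

$$\|T-\Pi T\|\le M^{-1/2}e\|H\|\sum_{s\ge m}(2\tau)^s\le2^{m+1}e\,M^{-1/2}\|H\|\tau^m .$$

With $C_1=2^{m+2}eC_2$ the right side is at most $r/(2C_2)$. The resolvent is then bounded by $2C_2/r$ along the whole segment from $\Pi T$ to $T$, so the number of outer eigenvalues stays equal to $mL^k$. ∎

The choice $m=1$ does not cover all $N$, because $H$ is singular for some $\theta$. The next lemma shows that some other $m$ always works.

**Lemma 2.** *Let the $\alpha_a\in[-1,1]$ be at mutual distances at least $2\beta$.*

1. *There are $\theta_0\ge1$ and $c_0>0$, depending only on $L$ and $\beta$, such that $\sigma_L\ge c_0\|H\|$ for all $\theta\ge\theta_0$.*
2. *For each $\theta>0$ there is $m$ with $\sigma_m>0$.*

*Proof.* For $s,j<L$ and large $\theta$,

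$$\theta^{-s}W_{sj}(a,b)=\alpha_a^j\;e^{i\theta\alpha_a\alpha_b}\;\frac{(i\alpha_b)^s}{s!}+O(1/\theta).$$

The leading term acts on a vector $(u_{bj})$ in three stages. It first forms $\sum_j\alpha_a^ju_{bj}$, then multiplies by a phase depending on $(a,b)$, and finally sums over $b$ against $(i\alpha_b)^s/s!$. The first and last stages are invertible Vandermonde maps independent of $\theta$, and the middle stage is unitary. Since $\|H\|\le L$, part 1 follows.

For part 2 we use the Harish-Chandra–Itzykson–Zuber formula [16]. For real diagonal $d\times d$ matrices $X,Y$ with distinct entries $x_l$ and $y_l$,

$$\frac{\det(e^{i\theta x_ly_{l'}})}{\prod_{l<l'}(x_l-x_{l'})(y_l-y_{l'})}=\frac{(i\theta)^{d(d-1)/2}}{\prod_{l<d}l!}\int_{U(d)}e^{i\theta\operatorname{tr}(XUYU^*)}\,dU .$$

Take $d=mL$, and let both sets of points coalesce in groups of $m$ at the $\alpha_a$. The left side tends to a nonzero multiple of the determinant with entries

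$$\partial_x^s\partial_y^je^{i\theta xy}\big|_{(\alpha_a,\alpha_b)}=s!\,(i\theta)^j\,W_{sj}(a,b).$$

Hence $\det\mathsf W_m$ is a nonzero multiple of $\mathbb E\,e^{i\theta Z_m}$. Here $Z_m=\operatorname{tr}(XUXU^*)$ is real, $X=\alpha\otimes1_m$, and $U$ is Haar distributed.

We now use a theorem of Mingo, Śniady and Speicher [17]. It concerns traces of words in a Haar unitary, its inverse and deterministic matrices whose normalized moments converge. The covariances of such traces converge, and their cumulants of order three and higher tend to zero.

The normalized moments of $X$ do not depend on $m$. Thus $Z_m-\mathbb EZ_m$ converges in law to a Gaussian of some finite variance $v$, and

$$|\mathbb E\,e^{i\theta Z_m}|\to e^{-v\theta^2/2}>0 .$$

So $\mathsf W_m$ is invertible for large $m$. ∎

### 4.2. Proof of Theorem 1

Take $\theta_0,c_0$ from part 1 of Lemma 2. Choose $\tau_0\in(0,1/4]$ with $C_1(L,c_0)\tau_0\le0.9c_0$. Then the interval (13), with $m=L$, is nonempty whenever $\theta_0\le\theta\le\tau_0M$.

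The pairs $(\theta,\alpha)$ with $\theta\in[\tau_0,\theta_0]$ and $\alpha$ as in Lemma 2 form a compact set, independent of $M$. By part 2 and continuity, there are $m_1$ and $c_1>0$ such that each pair satisfies $\sigma_m\ge c_1\|H\|$ for some $m\le m_1$. For these pairs $\tau\le\theta_0/M$. So once $M\ge M_0(L,\beta)$, we have $\tau\le1/4$ and (13) is again nonempty. Enlarging $M_0$, we may assume that all radii in these intervals are at most 1.

Given $N$, choose the integer $k$ for which

$$\theta=\frac{\pi D^2N}{2M^{k+1}}\in[\tau_0,\tau_0M).$$

Then $\nu$ stays in a compact set, and one of the two cases applies. Let $r(N)$ be the smallest radius allowed by (13). It is bounded below by some $r_0>0$, because $\tau\ge1/M$, $\|H\|\ge1$ and $m$ is bounded. Lemma 1 and Proposition 1 give

$$\mathcal N(N,r_0)\ge\mathcal N(N,r(N))=mL^k\ge\nu^{-\delta}N^\delta .$$

This is the lower bound, and the upper bound is Li's. ∎

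### 4.3. Proof of Theorem 2

For a progression, the $\alpha_a$ are the numbers $-1+2j/(L-1)$ with $0\le j<L$. At $\theta=\pi(L-1)^2/(2L)$, the matrix $H$ equals $(e^{2\pi ijj'/L})$ up to diagonal unitary factors.

Choose an open interval around this value, with closure in $(0,2L)$, on which the singular values of $H$ lie in $[0.9\sqrt L,\,1.1\sqrt L]$. Let $\mathcal V$ be the corresponding interval of $\nu$.

Apply Lemma 1 with $m=1$ and $c_0=1/2$, so that $C_1$ is an absolute constant. Here $\tau\le2L/M$. If $M\ge\max(8,3C_1)L$, then $\tau\le1/4$ and (13) holds throughout

$$0.75\sqrt L\le\sqrt M\,r\le0.8\sqrt L .$$

Proposition 1 gives the result for smooth cutoffs. Since $0.75\sqrt L>1$ and the resolvent of $T$ is uniformly bounded, Proposition 2 gives it for the sharp cutoff. ∎

## 5. Resonance gap

Numerically, decay rates tend to accumulate near the classical value $\gamma$ [1]. Dyatlov and Jin [6, §3.5] singled out the *special* alphabets, for which $L^{-1/2}(e^{2\pi iab/M})_{a,b\in\mathcal A}$ is unitary. For these, with $N=M^k$, they proved that the spectral radius is at most $e^{-\gamma/2}+o(1)$. They conjectured a band structure, with a second gap and an exact FWL for the outer band. We prove this when the alphabet is not too wide.

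**Theorem 3.** *Let $N=\nu M^k$ with $\nu$ a fixed positive integer. Suppose that $L^{-1/2}(e^{2\pi i\nu ab/M})_{a,b\in\mathcal A}$ is unitary, and that*

$$\varphi:=\frac{\pi\nu D^2}{M(M-1)}\le\frac\pi2,\qquad\varphi<(M-1)(1-\sin\varphi).\tag{14}$$

*Let $\rho$ be the largest eigenvalue of*

$$\begin{pmatrix}\sin\varphi&1/M\\ \varphi&1/M\end{pmatrix},$$

*so that $1/M\le\rho<1$. Fix $\rho'\in(\rho,1)$, and for the sharp cutoff require also $\rho'>L^{-1/2}$. Then there is $c>0$ such that, for large $k$, exactly $L^k=(N/\nu)^\delta$ resonances satisfy*

$$|z|=e^{-\gamma/2}\big(1+O(N^{-c})\big),$$

*and all the others satisfy $|z|\le\rho'e^{-\gamma/2}$.*

The hypotheses hold in the following cases.

- $M=6$, $\mathcal A=\{1,4\}$, $\nu=1$. Here $\varphi=3\pi/10<0.95<5(1-\sin\varphi)$.
- $M=4$, $\mathcal A=\{1,2\}$, $\nu=2$. Here $\varphi=\pi/6$.
- $M=Ld^2$, $\mathcal A=\{1,1+d,\dots,1+(L-1)d\}$, $\nu=1$, for any integers $L,d\ge2$. Here $\varphi\le\pi/4$ and $M\ge8$. The dimensions $\delta=\ln L/\ln(Ld^2)$ are dense in $(0,1)$.

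For these maps the spectral radius converges to $e^{-\gamma/2}$, so the bound of [6] is attained. The distribution of decay rates has an atom at $\gamma$, unlike the continuous random matrix density discussed in [1].

To prove the theorem, we show that a high power of $T$, suitably normalized, is close to a unitary operator on $\ell^2(\mathcal A^k)$ extended by zero.

### 5.1. Powers of the transfer operator

Since $\nu$ is an integer, $Kg_v(x_0)\equiv\nu x_0$ modulo 1. The phases in (1) therefore do not depend on $v$. With $\hat T=e^{\gamma/2}T$ and $\mu=\theta/M$,

$$(\hat Tf)_{va}(y)=\sum_bV_{ab}\,e^{i\mu\alpha_by}f_{bv}(G_ay).$$

The matrix $V$ is unitary, because $\theta\alpha_a\alpha_b=2\pi\nu(a-\bar a)(b-\bar a)/M$. Note also that $\varphi=2\mu\ell$.

On $(\mathbb C^L)^{\otimes n}$, let $\alpha^{(t)}$ be $\alpha$ acting on the $t$-th factor. Starting from $X_0=Y_0=0$ and $U_0=1$, define

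$$X_n=\sum_{t=1}^nM^{1-t}\alpha^{(t)},\qquad Y_n=\sum_{t=1}^nM^{t-n}\alpha^{(t)},\qquad U_n=\sum_aU_{n-1}e^{i\mu\alpha_aY_{n-1}}\otimes|a\rangle\langle a|V .$$

By induction each $U_n$ is unitary. The definitions give

$$\begin{aligned}U_ne^{i\mu yY_n}&=\sum_aU_{n-1}e^{i\mu(G_ay)Y_{n-1}}\otimes|a\rangle\langle a|Ve^{i\mu y\alpha},\\ X_n+M^{-n}y&=\sum_a\big(X_{n-1}+M^{1-n}G_ay\big)\otimes|a\rangle\langle a| .\end{aligned}\tag{15}$$

For $n\le k$, let $\mathcal U$ be the unitary operator on $\ell^2(\mathcal A^k)$ that applies $U_n$ to the first $n$ letters and then moves them to the end. Let $X$ and $Y$ act on the last $n$ letters as $X_n$ and $U_nY_nU_n^*$. Induction on $n$, using (15), yields

$$(\hat T^nf)(y)=\sum_j(X+M^{-n}y)^j\,e^{i\mu yY}\,\mathcal Uf_{[j]} .\tag{16}$$

### 5.2. Decay of a commutator

The key fact is that $X$ and $Y$ almost commute. The recursion in the proof is a matrix version of the one used by Jorgensen and Pedersen [18] for Fourier bases of Cantor measures.

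**Lemma 3.** $\|[X,Y]\|\le C\rho^n$.

*Proof.* For real $y$, set

$$O_n(y)=e^{-i\mu yY_n}U_n^*(X_n+M^{-n}y)U_ne^{i\mu yY_n}.$$

Then $O_n'(0)=M^{-n}+i\mu[U_n^*X_nU_n,Y_n]$, so it suffices to bound the derivative. Define

$$u_n=\min_{O}\ \sup_{|y|\le\ell}\|O_n(y)-O\|,\qquad v_n=\ell\sup_{|y|\le\ell}\|O_n'(y)\|,$$

where $O$ ranges over constant matrices. Let $O$ be a minimizer at step $n-1$. By (15),

$$O_n(y)-O\otimes1=e^{-i\mu y\alpha^{(n)}}Z(y)\,e^{i\mu y\alpha^{(n)}},\qquad Z(y)=\sum_a\big(O_{n-1}(G_ay)-O\big)\otimes V^*|a\rangle\langle a|V .$$

The second factors in $Z$ are mutually orthogonal projectors. On $[-\ell,\ell]$ we therefore have $\|Z\|\le u_{n-1}$ and $\ell\|Z'\|\le v_{n-1}/M$. Differentiating gives

$$v_n\le\varphi\,u_{n-1}+v_{n-1}/M .\tag{17}$$

To bound $u_n$, we show that for every matrix $Z_0$ and $|y|\le\ell$,

$$\big\|e^{-i\mu y\alpha^{(n)}}Z_0\,e^{i\mu y\alpha^{(n)}}-(\cos\varphi)Z_0\big\|\le(\sin\varphi)\|Z_0\| .\tag{18}$$

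Take $\|Z_0\|=1$, and let $F(y)$ be the real part of a matrix element of the first term between unit vectors. Then $F$ is a real trigonometric sum, bounded by 1 on $\mathbb R$, with frequencies in $[-2\mu,2\mu]$. For such functions the Duffin–Schaeffer inequality [19] states that $F'^2+4\mu^2F^2\le4\mu^2$.

Thus $\arccos F$ is $2\mu$-Lipschitz, and its increment $d$ between $0$ and $y$ satisfies $|d|\le\varphi$. Since $\varphi\le\pi/2$,

$$|F(y)-F(0)\cos\varphi|\le|e^{id}-\cos\varphi|\le\sin\varphi .$$

This proves (18). Applying it to $Z(0)$, and using $\|Z(y)-Z(0)\|\le v_{n-1}/M$, we get

$$u_n\le(\sin\varphi)\,u_{n-1}+v_{n-1}/M .\tag{19}$$

Together, (17) and (19) give $v_n\le C\rho^n$. ∎

### 5.3. Proof of Theorem 3

Let $1\le n\le k/2$. Define uniformly bounded maps $\mathrm{In}:\mathcal X\to\ell^2(\mathcal A^k)$ and $\mathrm{Out}:\ell^2(\mathcal A^k)\to\mathcal X$ by

$$\mathrm{In}f=\sum_jX^j\,\mathcal Uf_{[j]},\qquad(\mathrm{Out}\,u)(y)=e^{i\mu yY}u .$$

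In (16), drop the term $M^{-n}y$ and then commute $X^j$ with $e^{i\mu yY}$. Since $\|X\|+2M^{-n}\le3/2$, Lemma 3 bounds the error in the $j$-th term by $C\rho^nj(3/2)^j\|f_{[j]}\|$. Summing over $j$,

$$\|\hat T^n-\mathrm{Out}\,\mathrm{In}\|\le C\rho^n .\tag{20}$$

Because $2n\le k$, the operator $Y'=\mathcal UY\mathcal U^*$ acts on the letters in positions $k-2n+1,\dots,k-n$. It therefore commutes with $X$, and

$$\mathcal W:=\mathrm{In}\,\mathrm{Out}=\sum_j\frac{(i\mu)^j}{j!}X^jY'^j\,\mathcal U=e^{i\mu XY'}\,\mathcal U$$

is exactly unitary.

It follows that $\Lambda=\mathrm{Out}\,\mathcal W^{-1}\mathrm{In}$ is a uniformly bounded projector of rank $L^k$, and that

$$(\zeta-\mathrm{Out}\,\mathrm{In})^{-1}=\mathrm{Out}\,(\zeta-\mathcal W)^{-1}\mathcal W^{-1}\mathrm{In}+\zeta^{-1}(1-\Lambda).$$

The norm of this resolvent is at most $C/d(\zeta)$, where $d(\zeta)=\min\big(|\zeta|,\big||\zeta|-1\big|\big)$.

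By (20), there is $C_3$ such that every operator on the segment from $\mathrm{Out}\,\mathrm{In}$ to $\hat T^n$ has resolvent $O(\rho^{-n})$ wherever $d(\zeta)\ge C_3\rho^n$. Hence $\hat T^n$ has exactly $L^k$ eigenvalues within $C_3\rho^n$ of the unit circle. The rest of its spectrum lies within $C_3\rho^n$ of the origin.

Now take $n=\lfloor\epsilon k\rfloor$ with $0<\epsilon\le1/2$, and consider the circles of radii

$$\rho',\qquad1-C_3\rho^n,\qquad1+C_3\rho^n .$$

For large $k$, each point $z$ of these circles satisfies $d(z^n)\ge C_3\rho^n$. The numbers of eigenvalues of $\hat T$ outside them are $L^k$, $L^k$ and $0$. On the circles,

$$(z-\hat T)^{-1}=(z^n-\hat T^n)^{-1}\sum_{j<n}z^{n-1-j}\hat T^j$$

has norm at most $C^n=N^{O(\epsilon)}$.

Proposition 1 transfers the three counts to $B$ for smooth cutoffs. For the sharp cutoff, the condition $\rho'>L^{-1/2}$ means $\rho'e^{-\gamma/2}>M^{-1/2}$, so Proposition 2 applies when $\epsilon$ is small. Finally, $\rho^n=O(N^{-c})$ for some $c>0$. ∎

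## 6. Some open problems

Each lower bound above comes from a resonance-free circle across which eigenvalues can be counted. The following questions are not settled by these arguments.

- **General alphabets.** Theorem 1 covers all large $N$ but requires $M$ large, and our $M_0$ is not explicit. Theorems 2 and 3 reach dimensions close to 1, but only for some $N$. A map with no internal gap would need a different argument.
- **Wide special alphabets.** For large $M$, condition (14) is essentially $\nu D^2<M^2/2$. The conjecture of [6] remains open for special alphabets that violate (14).
- **Diffraction.** For the sharp cutoff we control only $|z|>M^{-1/2}$. The triadic map needs further work, since its saddle meets the discontinuity.
- **The profile.** Does $\mathcal N(\nu M^k,r)/L^k$ converge for fixed integer $\nu$ and almost every $r$?
- **Non-uniform stretching.** Formula (11) relies on all cells of size $1/N$ being labelled by words of one length. This fails for nonlinear maps, obstacle scattering and hyperbolic surfaces.

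## References

1. M. Novaes, Resonances in open quantum maps, *J. Phys. A* **46** (2013) 143001.
2. J. Sjöstrand, Geometric bounds on the density of resonances for semiclassical problems, *Duke Math. J.* **60** (1990) 1.
3. W. Lu, S. Sridhar and M. Zworski, Fractal Weyl laws for chaotic open systems, *Phys. Rev. Lett.* **91** (2003) 154101.
4. S. Nonnenmacher and M. Zworski, Distribution of resonances for open quantum maps, *Commun. Math. Phys.* **269** (2007) 311.
5. S. Nonnenmacher, J. Sjöstrand and M. Zworski, Fractal Weyl law for open quantum chaotic maps, *Ann. Math.* **179** (2014) 179.
6. S. Dyatlov and L. Jin, Resonances for open quantum maps and a fractal uncertainty principle, *Commun. Math. Phys.* **354** (2017) 269.
7. Z. Li, Weyl laws for open quantum maps, arXiv:2202.10591.
8. T. Cunningham, Improved fractal Weyl bounds matching improved spectral gaps for hyperbolic surfaces and open quantum maps, arXiv:2602.20392.
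9. L. Ermann, The Thue–Morse route to chaos in the open quantum baker map, arXiv:2611.28242.
10. F. Naud, Randomly twisted transfer operators and singular values statistics, arXiv:2605.23530.
11. N. L. Balazs and A. Voros, The quantized baker's transformation, *Ann. Phys.* **190** (1989) 1.
12. L. Guillopé, K. Lin and M. Zworski, The Selberg zeta function for convex co-compact Schottky groups, *Commun. Math. Phys.* **245** (2004) 149.
13. J.-F. Arnoldi, F. Faure and T. Weich, Asymptotic spectral gap and Weyl law for Ruelle resonances of open partially expanding maps, *Ergodic Theory Dynam. Systems* **37** (2017) 1.
14. R. Schack and C. M. Caves, Shifts on a finite qubit string: a class of quantum baker's maps, *Appl. Algebra Engrg. Comm. Comput.* **10** (2000) 305.
15. F. Faure and M. Tsujii, Prequantum transfer operator for symplectic Anosov diffeomorphism, *Astérisque* **375** (2015).
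16. Harish-Chandra, *Amer. J. Math.* **79** (1957) 87; C. Itzykson and J.-B. Zuber, *J. Math. Phys.* **21** (1980) 411.
17. J. A. Mingo, P. Śniady and R. Speicher, Second order freeness and fluctuations of random matrices II: unitary random matrices, *Adv. Math.* **209** (2007) 212.
18. P. E. T. Jorgensen and S. Pedersen, Dense analytic subspaces in fractal $L^2$-spaces, *J. Anal. Math.* **75** (1998) 185.
19. R. J. Duffin and A. C. Schaeffer, Some inequalities concerning functions of exponential type, *Bull. Amer. Math. Soc.* **43** (1937) 554.
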